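# A SHORT PROOF OF THE HOMOTOPY PRINCIPLE FOR HOLOMORPHIC SUBMERSIONS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

A complex manifold $X$ is *Stein* if it can be realized as a closed complex submanifold of some $\mathbb C^m$. A *submersion* $f\colon X\to Y$ is a map whose differential is an epimorphism $TX\to f^*TY$. A continuous map can therefore be deformed to a submersion only if it is covered by such an epimorphism. For smooth open manifolds this condition is also sufficient, by Phillips [P] and Gromov [Gr1]. The holomorphic analogue was proved by Gunning and Narasimhan [GN] for functions on open Riemann surfaces, and by Forstnerič [F1] for $Y=\mathbb C^q$ with $q<\dim X$.

For general targets one needs a Runge type hypothesis on submersions from convex sets in $\mathbb C^n$ to $Y$, called *Property $S_n$*. Forstnerič [F2] proved that nothing more is needed:

**THEOREM.** *Let $Y$ have Property $S_n$ and let $X$ be a Stein manifold of dimension $n$. Every continuous map $f\colon X\to Y$ which admits a complex vector bundle epimorphism $TX\to f^*TY$ is homotopic to a holomorphic submersion.*

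His full result, Theorem 2.1 below, includes approximation and the classification of regular homotopies. We give a simpler proof of all of it.

The known proof ([F1, F2]; see also [F4, Chapter 9]) extends a submersion through the sublevel sets of a strongly plurisubharmonic function. It rests on three substantial theorems:

1. a splitting lemma for biholomorphic maps, obtained in [F1] by a Nash–Moser type iteration on shrinking domains (for later versions see [Si, F5]);
2. Gromov's convex integration theorem for ample relations [Gr2];
3. a Mergelyan theorem for manifold-valued maps on handlebodies [F2, Theorem 3.2], which requires Stein neighborhoods of handlebodies and of graphs over them.

The more recent treatments of handles in [FFW] and [GS] also go through such neighborhoods or such a Mergelyan theorem. We keep the exhaustion scheme of [F1, F2], but use none of the three theorems. They are replaced by the following observations.

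*Gluing is a contraction* (Sect. 3). As in [F1], we glue two maps by changing the variable in the source. It suffices to solve $f\circ\alpha=g\circ\beta$ on the overlap. No map has to be inverted, so this is a fixed point problem in a single Banach space. Our model is the implicit function theorem proof of the splitting lemma for sprays in [F3, Lemma 3.2].

*One corrugation suffices* (Sect. 4). A complex matrix keeps its rank when its columns are multiplied by nonzero scalars. Hence one explicit formula, with one frequency, corrects all $n$ partial derivatives along $\mathbb R^n$ at once. The loop in this formula goes back to Kuiper [Ku]. The formula is modelled on that of Theillière [Th], who applied the same loop to totally real immersions, one direction at a time.

*A handle is attached by the same gluing as a convex bump* (Sects. 4 and 5). We convolve with a Gaussian of variance about $1/\nu$ on the handle alone. The error on the overlap is $O(1/\nu)$, so gluing moves points by $O(1/\nu)$. This is harmless, since the convolution is under control at distance $o(\nu^{-1/2})$ from $\mathbb R^n$. Gaussian approximation goes back to Weierstrass and Whitney [W]; for functions it is combined with a Cousin problem in [FFW].

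The one-parameter case, only outlined in [F2], is proved here together with the basic one. Everything we quote is classical and is listed in Sect. 2.

## 2. The main results.

Throughout, $X$ is a Stein manifold of dimension $n$, and $Y$ is a complex manifold of dimension at most $n$ with a Riemannian distance. "Near $L$" means "on an open neighborhood of $L$". A holomorphic map on a compact set is understood to be holomorphic near it, and the members of a homotopy share a neighborhood.

Write $z_j=x_j+iy_j$, and let $Q\subset\mathbb C^n$ be the cube on which all $|x_j|,|y_j|\le1$. A *special convex set* is a set
$$O=Q\cap\{y_n\le h(z_1,\dots,z_{n-1},x_n)\},$$
where $h$ is smooth and concave and takes values in $(-1,1)$.

**DEFINITION 1** ([F2]). $Y$ has *Property $S_n$* if every holomorphic submersion $O\to Y$ from a special convex set is a uniform limit on $O$ of holomorphic submersions $Q\to Y$. It has *Property $HS_n$* if every homotopy of holomorphic submersions $O\to Y$, whose two ends extend to holomorphic submersions $Q\to Y$, is a uniform limit on $[0,1]\times O$ of homotopies of holomorphic submersions $Q\to Y$ with the same ends.

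Let $\Sigma\to X$ be the fiber bundle whose fiber over $x$ consists of the pairs $(y,\lambda)$, where $y\in Y$ and $\lambda\colon T_xX\to T_yY$ is $\mathbb C$-linear and surjective. Its continuous sections $\sigma=(f,\iota)$ form the space $\mathcal S(X,Y)$, with the compact-open topology. A holomorphic submersion $f$ defines the section $j^1f=(f,Tf)$. Such sections are called *holonomic*, and the globally holonomic ones form the subspace $\mathcal S_{holo}(X,Y)$.

**THEOREM 2.1** ([F2, Theorem 2.1]). *Let $Y$ have Property $S_n$.*

(a) *Every $(f_0,\iota_0)\in\mathcal S(X,Y)$ is the initial point of a path $(f_s,\iota_s)$ in $\mathcal S(X,Y)$ which ends in $\mathcal S_{holo}(X,Y)$.*

(b) *If $(f_0,\iota_0)$ is holonomic near a compact $\mathcal O(X)$-convex set $K$, the path can be chosen holonomic near $K$, with all $f_s$ arbitrarily close to $f_0$ on $K$.*

(c) *If $Y$ has Property $HS_n$, every path in $\mathcal S(X,Y)$ with ends in $\mathcal S_{holo}(X,Y)$ is homotopic, with fixed ends, to a path in $\mathcal S_{holo}(X,Y)$.*

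We shall use the following standard results.

**(T1)** A Stein manifold embeds as a closed submanifold of a Euclidean space, and it is a holomorphic retract of an open neighborhood there [Hö, DG].

**(T2)** Over a Stein manifold, every holomorphic subbundle of a holomorphic vector bundle has a holomorphic complement (Cartan's Theorem B [GR]).

**(T3)** If $K\subset X$ is compact and $\mathcal O(X)$-convex and $U\supset K$ is open, there is a smooth strongly plurisubharmonic exhaustion function $\rho$ with $\rho<0$ on $K$ and $\rho>0$ off $U$. For any strongly plurisubharmonic exhaustion function the sets $\{\rho\le c\}$ are *Stein compacts*, that is, they have bases of Stein neighborhoods [Hö, Chapter 5].

**(T4)** On a smoothly bounded strongly pseudoconvex open set $D\Subset X$ there is a linear operator $T$, bounded in the sup norms, such that $\bar\partial T\omega=\omega$ for all bounded smooth $\bar\partial$-closed $(0,1)$-forms $\omega$ [Ke].

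**(T5)** A real analytic manifold has a Stein neighborhood in any of its complexifications [G].

To treat (a), (b) and (c) together we use a parameter $t\in P$. In (a) and (b), $P$ is a point and $P_0=\emptyset$. In (c), $P=[0,1]$ and $P_0=\{0,1\}$. A *family* of maps is indexed by $P$, has a common domain, and is jointly continuous. It is *smooth* if all its derivatives in the space variable are jointly continuous. We usually omit $t$, and all estimates and neighborhoods are uniform in $t$.

For $t\in P_0$ a holomorphic submersion $f_t\colon X\to Y$ is given once and for all. A *formal solution* is a family $\sigma$ of sections of $\Sigma$ with $\sigma_t=j^1f_t$ for $t\in P_0$. A *solution near $L$* is a family of holomorphic submersions near $L$ which agrees with the given maps for $t\in P_0$. All homotopies are fixed for $t\in P_0$.

Give $\Sigma$ a complete Riemannian metric. Three elementary facts about sections of fiber bundles will be used.

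**(H1)** A homotopy of $\sigma$ over a closed subset of $X$ extends to a homotopy of $\sigma$ over $X$. This is the homotopy extension property.

**(H2)** Over a compact set, two sufficiently close formal solutions are joined by the short geodesics in the fibers. This homotopy is small, and it is fixed wherever the two agree.

**(H3)** Let $L'$ be obtained from a compact smoothly bounded domain $L$ by attaching a collar $bL\times[0,1]$. If two formal solutions over $L'$ are joined by a homotopy over $L$, this homotopy extends to one joining them over $L'$. Indeed, $\Sigma$ is a product along the collar, and a cube retracts onto the union of all but one of its faces.

## 3. Gluing holomorphic submersions.

By (T1) we take $X\subset\mathbb C^m$ and fix a holomorphic retraction $\Pi$ of a neighborhood onto $X$. In this section $L\subset X$ is a Stein compact, $f$ is a family of holomorphic submersions near $L$, and $F=f\circ\Pi$.

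**PROPOSITION 3.1.** *Let $D\Subset X$ be smoothly bounded and strongly pseudoconvex. Suppose that $D=A\cup B$, where $A$ and $B$ are open and*
$$\overline{A\setminus B}\cap\overline{B\setminus A}=\emptyset,\qquad \overline A\subset L.$$
*Set $C=A\cap B$, and let $V$ be an open neighborhood of $\overline C$ on which $f$ is defined. If $g\colon V\to Y$ is a family of holomorphic maps and $\epsilon=\sup_V\operatorname{dist}(f,g)$ is small enough, then there are families of holomorphic maps $\alpha\colon A\to X$ and $\beta\colon B\to X$, uniformly $O(\epsilon)$-close to the inclusions, such that*
$$f\circ\alpha=g\circ\beta\quad\text{on }C.$$
*The constants do not depend on $g$. If $g_t=f_t$, then $\alpha_t$ and $\beta_t$ are the inclusions.*

By the Cauchy estimates, $\alpha$ and $\beta$ tend to the inclusions in $\mathcal C^1$ on compact subsets as $\epsilon\to0$. The proof uses a form of the inverse function theorem (compare [F1, Lemma 5.1]).

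**LEMMA 3.2.** *There are a neighborhood $\Omega$ of $L$ in $\mathbb C^m$, a number $\epsilon_0>0$, and holomorphic maps $\Lambda_t(w,y)\in\mathbb C^m$, continuous in $t$ and defined for $w\in\Omega$ and $\operatorname{dist}(y,F_t(w))<\epsilon_0$, such that*
$$F_t\bigl(w+\Lambda_t(w,y)\bigr)=y,\qquad|\Lambda_t(w,y)|\le\mathrm{const}\cdot\operatorname{dist}(y,F_t(w)).$$

*Proof.* By (T2), each $\ker df_t$ has a holomorphic complement in $TX$ near $L$. On a smaller neighborhood the same complement works for nearby values of $t$. Convex combinations of projections onto $\ker df_t$ are again such projections. Hence a partition of unity on $P$ gives holomorphic complements $H_t$ depending continuously on $t$.

Regard the fibers of $H_t$ as subspaces of $\mathbb C^m$. For $w\in L$, and hence for $w$ near $L$, the map $\xi\mapsto F_t(w+\xi)$ from $H_{t,\Pi(w)}$ to $Y$ is biholomorphic near $\xi=0$. Let $\Lambda_t(w,\cdot)$ be its local inverse. The bounds are uniform because $P\times L$ is compact. ∎

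*Proof of Proposition 3.1.* Choose a smooth function $\chi$ on $X$ equal to $0$ near $\overline{A\setminus B}$ and to $1$ near $\overline{B\setminus A}$. Let $h\colon C\to\mathbb C^m$ be bounded and holomorphic. Extended by zero, $h\,\bar\partial\chi$ is a bounded smooth $\bar\partial$-closed form on $D$. By (T4),
$$\mathcal Ah=\chi h-T(h\,\bar\partial\chi),\qquad\mathcal Bh=(\chi-1)h-T(h\,\bar\partial\chi)$$
define bounded linear operators into the bounded holomorphic maps on $A$ and on $B$, respectively. On $C$ we have $\mathcal Ah-\mathcal Bh=h$.

Fix $\delta>0$ such that the closed $2\delta$-neighborhood of $\overline C$ in $\mathbb C^m$ lies in $\Omega\cap\Pi^{-1}(V)$. On it, set $\mu(w)=\Lambda(w,g(\Pi(w)))$. Then
$$g(\Pi(w))=F(w+\mu(w)),\qquad\mu=O(\epsilon).\tag{3.1}$$
By the Cauchy estimates, $d\mu=O(\epsilon)$ on the closed $\delta$-neighborhood. For small $\epsilon$ the operator
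$$h\longmapsto\mu\circ(\mathrm{id}+\mathcal Bh)$$
is therefore a contraction of the closed set $\{h:\|\mathcal Bh\|\le\delta\}$ into itself. Its fixed point $h$ is $O(\epsilon)$, depends continuously on $t$, and vanishes when $g_t=f_t$.

Put $a=\mathcal Ah$ and $b=\mathcal Bh$. For $x\in C$ we have
$$x+a(x)=x+b(x)+\mu(x+b(x)).$$
By (3.1), the maps $\alpha(x)=\Pi(x+a(x))$ and $\beta(x)=\Pi(x+b(x))$ satisfy $f\circ\alpha=g\circ\beta$ on $C$. ∎

## 4. Holomorphic approximation on a real disc.

The result of this section supplies the map $g$ that will be glued in at a critical point. It holds for every complex manifold $Y$.

**PROPOSITION 4.1.** *Let $\sigma$ be a formal solution which equals $j^1f$ near a compact set $L$. Let $M$ be a compact subset of $\mathbb R^n$ in a holomorphic chart of $X$. After a homotopy of $\sigma$ which is fixed over $L$, there are a neighborhood $V$ of $M\cap L$ and, for large $\nu$, families $g^\nu$ of holomorphic maps from open subsets of the chart to $Y$, such that:*

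(i) *$g^\nu$ is defined on $V$, and $\sup_V\operatorname{dist}(g^\nu,f)=O(1/\nu)$;*

(ii) *for every $b>0$ and all large $\nu$, $g^\nu$ is defined within distance $b/\nu$ of $M$, and $j^1g^\nu(z)\to\sigma(x)$ uniformly for $x\in M$ and $|z-x|\le b/\nu$;*

(iii) *$g^\nu_t=f_t$ for $t\in P_0$.*

We need three lemmas. The first transfers the problem to a Euclidean target.

**LEMMA 4.2.** *There are an open set $W\subset\mathbb C^\ell$, a holomorphic map $r\colon W\to Y$ and a smooth map $e\colon Y\to W$ with $r\circ e=\mathrm{id}$ and with the following property. If $f$ is a family of holomorphic maps to $Y$ near a compact set $Z\subset\mathbb R^n$, then $(e\circ f)|_{\mathbb R^n}$ extends to a family of holomorphic maps $\hat f$ near $Z$ in $\mathbb C^n$, and $r\circ\hat f=f$.*

*Proof.* Let $\overline Y$ be $Y$ with the conjugate complex structure. Then $Y\times\overline Y$ is a complexification of its diagonal, so by (T5) the diagonal has a Stein neighborhood. By (T1), embed this neighborhood in $\mathbb C^\ell$ as a holomorphic retract of an open set $W$. Let $r$ be the retraction followed by the projection to the first factor. Set $e(y)=(y,y)$ and $\hat f(z)=(f(z),f(\bar z))$. ∎

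For a map $u$ on $\mathbb R^n$ write $\partial u=(\partial_1u,\dots,\partial_nu)$, where $\partial_j=\partial/\partial x_j$.

**LEMMA 4.3.** *Let $\mathcal U\subset\mathbb C^\ell\times(\mathbb C^\ell)^n$ be open and invariant under the maps*
$$(u,v_1,\dots,v_n)\mapsto(u,\lambda_1v_1,\dots,\lambda_nv_n),\qquad\lambda_j\in\mathbb C\setminus\{0\}.$$
*Every smooth family $(u,v)\colon R\to\mathcal U$ on a compact set $R\subset\mathbb R^n$ is homotopic in $\mathcal U$ to a smooth family of the form $(\tilde u,\partial\tilde u)$. The homotopy is fixed at all points $(t,x)$ where $\partial u=v$.*

*Proof.* The mean value of $\exp(ia\cos\theta)$ over a period is the Bessel function $J_0(a)$. It is real, and $J_0(0)=1$. Let $a_0$ be its first positive zero. For $0\le a<a_0$ put
$$\gamma(a,\theta)=\frac{\exp(ia\cos\theta)}{J_0(a)},\qquad\Gamma(a,\theta)=\int_0^\theta(\gamma(a,s)-1)\,ds.$$
Then $\Gamma$ is periodic in $\theta$, and $|\gamma|=1/J_0(a)\ge1$. For $a=0$ we have $\gamma=1$ and $\Gamma=0$.

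Set $E=\partial u-v$. Choose $\eta>0$ such that $\mathcal U$ contains the $2\eta$-neighborhood of the range of $(u,v)$, and then $a_1\in(0,a_0)$ with $J_0(a_1)\sup|E|<\eta$. Let $a=a(t,x)\in[0,a_1]$ be a smooth function of $|E|^2$ which equals $0$ where $|E|\le\eta/2$ and $a_1$ where $|E|\ge\eta$. Thus $J_0(a)|E|<\eta$ everywhere. For large $N$ define
$$\tilde u=u+\frac1N\sum_{j=1}^n\Gamma(a,Nx_j)\,v_j.\tag{4.1}$$
With $\gamma_j=\gamma(a,Nx_j)$, differentiation gives
$$\tilde u=u+O(1/N),\qquad\partial_j\tilde u=\gamma_j\bigl(v_j+E_j/\gamma_j+O(1/N)\bigr).$$

The homotopy has two parts. First multiply each $v_j$ by $\gamma(sa,Nx_j)$, $0\le s\le1$. Then follow the straight segment from $(u,\gamma_1v_1,\dots,\gamma_nv_n)$ to $(\tilde u,\partial\tilde u)$. The first part lies in $\mathcal U$ by invariance. So does the second, because after division of the last $n$ components by the $\gamma_j$ it stays within $\eta+O(1/N)$ of $(u,v)$. At a point where $E=0$, the function $a$ vanishes in a neighborhood, so nothing moves there. ∎

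The third lemma records two classical properties of Gaussian convolution. We write $z^2=z_1^2+\dots+z_n^2$.

**LEMMA 4.4.** *Let $u\colon\mathbb R^n\to\mathbb C^\ell$ be a smooth family with compact support, and consider the entire maps*
$$u^\nu(z)=(\nu/\pi)^{n/2}\int_{\mathbb R^n}u(\zeta)\exp\bigl(-\nu(z-\zeta)^2\bigr)\,d\zeta.$$

(a) *For every $b>0$, $(u^\nu,\partial u^\nu)(z)\to(u,\partial u)(x)$ uniformly for $x\in\mathbb R^n$ and $|z-x|\le b/\nu$.*

(b) *If $u$ extends near a compact set $Z\subset\mathbb R^n$ to a family of holomorphic maps $\hat u$, then $u^\nu-\hat u=O(1/\nu)$ on a fixed neighborhood of $Z$ in $\mathbb C^n$.*

*Proof.* The substitution $\zeta=x+\xi/\sqrt\nu$ gives
$$u^\nu(z)=\pi^{-n/2}\int_{\mathbb R^n}u(x+\xi/\sqrt\nu)\exp\bigl(-(\xi-\sqrt\nu(z-x))^2\bigr)\,d\xi.$$
Since $\sqrt\nu(z-x)\to0$ and $u$ is bounded and uniformly continuous, this tends to $u(x)$ uniformly. Also $\partial_ju^\nu=(\partial_ju)^\nu$, which proves (a).

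For (b), let $\hat u$ be a bounded holomorphic extension of $u$ to the $4\delta$-neighborhood of $Z$, and let $z=x+iy$ be within $\delta/2$ of $Z$. Choose a smooth function $\theta\colon\mathbb R^n\to[0,1]$ equal to $1$ for $|\xi|\le\delta$ and to $0$ for $|\xi|\ge2\delta$. By Stokes' theorem we may integrate over the contour $\zeta=x+\xi+i\theta(\xi)y$, $\xi\in\mathbb R^n$.

Where $|\xi|\ge\delta$ we have $\operatorname{Re}(z-\zeta)^2\ge3\delta^2/4$, so this part of the integral is exponentially small. The remaining part is
$$(\nu/\pi)^{n/2}\int_{|\xi|\le\delta}\hat u(z+\xi)\exp(-\nu|\xi|^2)\,d\xi=\hat u(z)+O(1/\nu),$$
by Taylor's formula, since the linear terms integrate to zero. ∎

*Proof of Proposition 4.1.* We shall twice need to restore prescribed values for $t\in P_0$. To *pin* a vector-valued family $u_t$ to maps $u'_0,u'_1$ means to replace it by
$$u_t+(1-t)(u'_0-u_0)+t(u'_1-u_1).$$
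When $P_0$ is empty, pinning does nothing.

Let $\mathcal U$ be the set of $(u,v)\in W\times(\mathbb C^\ell)^n$ such that the vectors $dr_u(v_j)$ span $T_{r(u)}Y$ over $\mathbb C$. It satisfies the hypothesis of Lemma 4.3. Over any point of the chart, $(u,v)\in\mathcal U$ determines an element $[u,v]$ of $\Sigma$: its value is $r(u)$, and its $\mathbb C$-linear part sends $\partial_j$ to $dr_u(v_j)$. The formal solution $\sigma=(f,\iota)$ equals $[u,v]$ for
$$u=e\circ f,\qquad v_j=de(\iota\,\partial_j).$$
Let $R$ be a compact neighborhood of $M$ in $\mathbb R^n$, contained in the chart. Near $R\cap L$, and also for $t\in P_0$, the pair $(u,v)$ is smooth and $\partial u=v$.

We make $(u,v)$ a smooth family on $R$ without changing it in these places. To do so, mollify in $x$, restore the original near $R\cap L$ with a cut-off function, and pin to the original. The change is uniformly small, so the linear homotopy stays in $\mathcal U$.

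Now apply Lemma 4.3. Altogether we have a homotopy of $\sigma|_R$ which is fixed on $R\cap L$. Extend it by the constant homotopy over $L$, and then over $X$ by (H1). The new formal solution satisfies
$$\sigma=[\tilde u,\partial\tilde u]\quad\text{on }R,$$
where $\tilde u=e\circ f$ near $R\cap L$ in $R$, and on all of $R$ for $t\in P_0$.

Multiply $\tilde u$ by a cut-off function which equals $1$ near $M$ and is supported in the interior of $R$, and let $u^\nu$ be the Gaussian convolution of the product. By Lemmas 4.2 and 4.4(b), $u^\nu-\hat f=O(1/\nu)$ on a fixed complex neighborhood of $M\cap L$. For $t\in P_0$ the same holds on a fixed complex neighborhood of all of $M$. On the latter neighborhood, pin $u^\nu$ to $\hat f_0,\hat f_1$. Near $M$ this changes $u^\nu$ and its derivatives by $O(1/\nu)$.

Finally, set $g^\nu=r\circ u^\nu$ on the open set where $u^\nu_t$ lies in $W$ for all $t$. Properties (i) and (iii) follow from $r\circ\hat f=f$, and (ii) follows from Lemma 4.4(a). ∎

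## 5. Proof of Theorem 2.1.

The following statement contains all three parts of Theorem 2.1. For (a) and (c) take $K=\emptyset$.

**THEOREM 5.1.** *Assume that $Y$ has Property $S_n$ if $P$ is a point, and Property $HS_n$ if $P=[0,1]$. Let $\sigma$ be a formal solution which is holonomic near a compact $\mathcal O(X)$-convex set $K$. Then $\sigma$ is homotopic to a formal solution which is holonomic on $X$. The homotopy can be chosen holonomic near $K$ and arbitrarily small over $K$.*

For compact sets $L,L'\subset X$, write $L\rightsquigarrow L'$ if every formal solution holonomic near $L$ can be deformed to one holonomic near $L'$, by a homotopy which is arbitrarily small over $L\cap L'$. This is trivially true when $L'\subset L$. The steps of a finite chain can be composed, provided that all its sets contain the first one.

*Proof of Theorem 5.1.* By (T3), choose a strongly plurisubharmonic exhaustion function $\rho$ such that $\rho<0$ on $K$ and $\sigma=j^1f$ near $\{\rho\le0\}$. After a small perturbation, $\rho$ is a Morse function with distinct critical values, and $0$ is a regular value.

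We may also assume that, in some holomorphic chart at each critical point $p$, the function $\rho-\rho(p)$ is a real quadratic form. To arrange this, cut off the Taylor remainder on a ball of small radius $s$. The Hessian changes by $O(s)$ and the gradient by $O(|z|^2)$, so strong plurisubharmonicity and the critical set are preserved.

Choose regular values $0=c_0<c_1<\cdots\to\infty$ with at most one critical value between any two consecutive ones, and set $L_j=\{\rho\le c_j\}$. Propositions 5.2 and 5.3 below show that
$$L_j\rightsquigarrow L_{j+1},\qquad j=0,1,2,\dots\tag{5.1}$$
Given $\epsilon>0$, perform these homotopies in turn. The $j$-th is to take place for $s\in[1-2^{-j},1-2^{-j-1}]$ and to move the sections by less than $2^{-j-1}\epsilon$ over $L_j$. Since $\Sigma$ is complete, the resulting homotopy $\sigma^s$ extends continuously to $s=1$. By the Weierstrass convergence theorem, $\sigma^1=j^1f'$ for a solution $f'$ on $X$. Over $L_0$, every $\sigma^s$ is within $\epsilon$ of $\sigma$.

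It remains to make the homotopy holonomic near $K$. Take $\Lambda$ from Lemma 3.2 for $f$ and $L_0$. For small $\epsilon$, the maps
$$f^s(x)=f\circ\Pi\bigl(x+s\Lambda(x,f'(x))\bigr),\qquad x\in\operatorname{int}L_0,$$
form a path of holomorphic maps from $f$ to $f'$ which is constant for $t\in P_0$. Fix a compact neighborhood $K'\subset\operatorname{int}L_0$ of $K$. As $\epsilon\to0$, both $j^1f^s$ and $\sigma^s$ tend to $\sigma$ uniformly over $K'$.

Let $\lambda\colon X\to[0,1]$ be a cut-off function which equals $1$ near $K$ and is supported in $K'$. Move $\sigma^s(x)$ the fraction $\lambda(x)$ of the way to $j^1f^s(x)$, along the geodesic in (H2). The new homotopy has the same ends, is small over $K$, and equals $j^1f^s$ near $K$. This proves Theorem 5.1, given (5.1). ∎

We begin with the *noncritical stage*, which uses the method of convex bumps ([HL], [F1]). It is the only place where the hypothesis on $Y$ enters.

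**PROPOSITION 5.2.** *If $\rho$ is any smooth strongly plurisubharmonic exhaustion function on $X$ without critical values in $(c',c'']$, then $\{\rho\le c'\}\rightsquigarrow\{\rho\le c''\}$.*

*Proof.* A formal solution holonomic near $\{\rho\le c'\}$ is holonomic near a slightly larger sublevel set, so we may assume that $c'$ is regular too. It suffices to prove:

$(*)$ *Every solution near $\{\rho\le c'\}$ is a $\mathcal C^1$ limit, on that set, of solutions near $\{\rho\le c''\}$.*

Indeed, (H2) then gives a small homotopy over $\{\rho\le c'\}$ from $\sigma$ to the jet of such a solution. It extends by (H3) over a sublevel set slightly larger than $\{\rho\le c''\}$, and by (H1) over $X$.

Property $(*)$ is transitive. By compactness it is enough to prove it when $c'$ and $c''$ lie in a small neighborhood of a given regular value $c$.

At a point of $\{\rho=c\}$, take a suitable multiple of the Levi polynomial as the last coordinate. Then $\rho=c+y_n+H(z)+O(|z|^3)$, where $H$ is a positive definite Hermitian form. After a dilation the chart contains $Q$, and $\rho-c$ has the following properties on $Q$:

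- its real Hessian is positive definite;
- its $y_n$-derivative is positive;
- it is negative on the face $y_n=-1$ and positive on the face $y_n=1$.

These properties persist under small $\mathcal C^2$ perturbations. For any function having them, the part of $Q$ where it is $\le0$ is a special convex set.

Choose finitely many such cubes $Q_1,\dots,Q_l$ and smooth functions $\chi_i\ge0$, supported in the interior of $\frac12Q_i$, whose sum is at most $1$ and equals $1$ near $\{\rho=c\}$. Put
$$\rho_i=\rho-c'-(c''-c')(\chi_1+\dots+\chi_i),\qquad0\le i\le l.$$
If $c'$ and $c''$ are close to $c$, every $\rho_i$ is a strongly plurisubharmonic exhaustion function, has $0$ as a regular value, and has the three properties on every cube. Moreover $\{\rho_0\le0\}=\{\rho\le c'\}$ and $\{\rho_l\le0\}=\{\rho\le c''\}$. It remains to pass from $\{\rho_{i-1}\le0\}$ to $\{\rho_i\le0\}$. Write $Q=Q_i$.

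Let $f$ be a solution near $\{\rho_{i-1}\le0\}$. For small $\eta>0$ it is a solution near $L=\{\rho_{i-1}\le2\eta\}$, and $O=Q\cap L$ is special convex. Set
$$D=\{\rho_i<\eta\},\qquad A=D\setminus\tfrac12Q,\qquad B=D\cap\operatorname{int}\tfrac34Q,\qquad V=\operatorname{int}O.$$
Since $\rho_i=\rho_{i-1}$ outside $\frac12Q$, these sets satisfy the hypotheses of Proposition 3.1. By the assumption on $Y$, there are solutions $g$ near $Q$ for which $\epsilon=\sup_O\operatorname{dist}(f,g)$ is as small as we like. Proposition 3.1 gives a family of holomorphic maps $\tilde f\colon D\to Y$, equal to $f\circ\alpha$ on $A$ and to $g\circ\beta$ on $B$, with $\tilde f_t=f_t$ for $t\in P_0$.

The set $\{\rho_i\le\eta/2\}$ is the union of a compact subset of $A$ and a compact subset of $B$. For small $\epsilon$, the maps $\alpha$ and $\beta$ are locally biholomorphic on these subsets, and $\beta(B)\subset Q$. Hence $\tilde f$ is a solution near $\{\rho_i\le0\}$.

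As $\epsilon\to0$, $\tilde f$ tends to $f$ uniformly on $A$ and on $B\cap\{\rho_{i-1}<\eta\}\Subset V$. These sets cover $\{\rho_{i-1}<\eta\}$, so the convergence is $\mathcal C^1$ on $\{\rho_{i-1}\le0\}$. This proves $(*)$. ∎

We now return to the Morse function $\rho$ and treat the *critical stage*.

**PROPOSITION 5.3.** *If $L_{j+1}\setminus L_j$ contains a critical point $p$ of $\rho$, then $L_j\rightsquigarrow L_{j+1}$.*

*Proof.* Subtract a constant so that $\rho(p)=0$, and thus $c_j<0<c_{j+1}$. On a small coordinate ball $\Delta$ centered at $p$, $\rho$ is a nondegenerate quadratic form with $\rho(z)+\rho(iz)>0$ for $z\ne0$. A maximal subspace on which it is negative definite therefore contains no complex line. After a complex linear change of coordinates, this subspace is $\mathbb R^k\subset\mathbb R^n$ and $\rho$ restricts to it as $-|\xi|^2$. Write $z=\xi+w$, with $\xi\in\mathbb R^k$ and $w$ in the $\rho$-orthogonal complement. For a suitable Euclidean norm on the complement,
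$$\rho=|w|^2-|\xi|^2\quad\text{on }\Delta.$$
All conditions on $\xi$ and $w$ below describe subsets of $\Delta$. The case $k=0$ is included.

*Step 1: Flattening the critical point.* We use a variant of the auxiliary function of [F1, Lemma 6.7]. Fix a smooth convex function $\phi$ on $[0,\infty)$ with bounded derivative, such that $\phi(s)=s^2$ for $s\le1$ and $\phi'(s)<2s$ for $s>1$. Fix a cut-off function $\chi\colon X\to[0,1]$, compactly supported in $\Delta$ and equal to $1$ near $p$. For small $\delta>0$ set
$$\psi=\delta^2\phi(|\xi|/\delta),\qquad\tau=\rho+\chi\psi+(1-\chi)\delta^2,\qquad M=\{|\xi|\le\delta,\ w=0\}.$$
The function $\psi$ is convex and is $O(\delta)$ in $\mathcal C^1(\Delta)$. Hence $\tau-\rho$ is $O(\delta)$ in $\mathcal C^1$, and its Levi form is bounded below by $-O(\delta)$. For small $\delta$, $\tau$ is thus a strongly plurisubharmonic exhaustion function, and its critical points in $\Delta$ lie in the neighborhood of $p$ where $\chi=1$. There they are given by $w=0$ and $\phi'(|\xi|/\delta)=2|\xi|/\delta$. So they form the disc $M$, on which $\tau=0$. Outside $\Delta$ we have $\tau=\rho+\delta^2$. Furthermore,
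$$\tau=|w|^2+(1-\chi)(\delta^2-|\xi|^2)\quad\text{on }\{|\xi|\le\delta\},\tag{5.2}$$
$$\tau\ge\rho+\delta^2/4\quad\text{on }X\setminus\{|\xi|<\delta/2\}.\tag{5.3}$$

Fix $c'>c_{j+1}$ such that $\rho$ has no critical values in $(0,c']$. For small $\delta$ the same holds for $\tau$, we have $L_{j+1}\subset\{\tau\le c'\}$, and both
$$L=\{\rho\le-\delta^2/8\}\quad\text{and}\quad S=\{\tau\le0\}$$
contain $L_j$. Fix such a $\delta$.

*Step 2: Attaching the handle.* We show that $L\rightsquigarrow S$. Let $\sigma=j^1f$ near $L$. Apply Proposition 4.1 to $L$ and $M$. It changes $\sigma$ by a homotopy fixed over $L$, and it provides $V$ and $g^\nu$. For small $\eta\in(0,\delta^2/8)$ put
$$D=\{\tau<\eta\},\qquad A=D\setminus\{|\xi|\le\delta/2\},\qquad B=D\cap\{|\xi|<3\delta/4\}.$$
By (5.3), $\overline A\subset L$. By (5.2),
$$B=\{|\xi|<3\delta/4,\ |w|^2<\eta\},\qquad C=A\cap B=\{\delta/2<|\xi|<3\delta/4,\ |w|^2<\eta\},$$
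and the closures of $A\setminus B$ and $B\setminus A$ are disjoint. As $\eta\to0$, the set $\overline C$ shrinks to a subset of $M\cap L$. Fix $\eta$ so small that $\overline C\subset V$.

Proposition 3.1 and property (i) give maps $\alpha^\nu$ and $\beta^\nu$, within $O(1/\nu)$ of the inclusions, with $f\circ\alpha^\nu=g^\nu\circ\beta^\nu$ on $C$. By (5.2), $S$ is the union of a compact subset of $A$ and the disc $M'=M\cap\{|\xi|\le2\delta/3\}\subset B$. By (ii), $g^\nu\circ\beta^\nu$ is defined near $M'$ for large $\nu$. So $f\circ\alpha^\nu$ and $g^\nu\circ\beta^\nu$ together define a family of holomorphic maps $\tilde f^\nu$ near $S$. By (iii), it agrees with the given maps for $t\in P_0$.

On compact subsets of $A$ we have $j^1\tilde f^\nu\to j^1f=\sigma$. For $x\in M'$ we have $\beta^\nu(x)=x+O(1/\nu)$ and $d\beta^\nu_x\to\mathrm{Id}$, so (ii) gives $j^1\tilde f^\nu(x)\to\sigma(x)$. Thus $j^1\tilde f^\nu\to\sigma$ uniformly on $S$.

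For large $\nu$, $\tilde f^\nu$ is therefore a solution near $S$, and its jet is close to $\sigma$ over some compact neighborhood of $S$. By (H2) and (H1), $\sigma$ is homotopic to a formal solution equal to $j^1\tilde f^\nu$ near $S$, by a homotopy which is small over $S$. Hence $L\rightsquigarrow S$.

*Step 3: Conclusion.* Applying Proposition 5.2 to $\rho$, then Step 2, and then Proposition 5.2 to $\tau$, we obtain
$$L_j\rightsquigarrow L\rightsquigarrow S\rightsquigarrow\{\tau\le c'\}\supset L_{j+1}.$$
All these sets contain $L_j$, so $L_j\rightsquigarrow L_{j+1}$. ∎

This establishes (5.1) and completes the proof of Theorems 5.1 and 2.1.

*Remarks.* 1. Theorem 5.1 also gives approximation on compact $\mathcal O(X)$-convex sets in part (c).

2. The argument does not distinguish between $n>\dim Y$ and $n=\dim Y$, or between different Morse indices.
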